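\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A prime gap bound on the discrepancy of homogeneous progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH_N$ be the hypergraph on $\{1,\ldots,N\}$ whose edges are the progressions $\{d,2d,\ldots,md\}$. Erd\H{o}s conjectured that the discrepancy of every $\pm1$ sequence on $\cH_N$ grows at least like $\log N$. We show that $\cH_N$ has discrepancy
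\[
O\left(\sqrt{\log N\,\log G}+\sqrt{\log N}\,(\log\log N)^4\right),
\]
where $G$ is the largest gap up to $2N$ between primes in a reduced class modulo $3$. Hence the conjecture is false if $G=N^{o(1)}$. Under Cram\'er's conjecture for these classes, the discrepancy is at most $(\log N)^{1/2+o(1)}$, which is the order suggested by the Beck--Fiala bound. Unconditionally, we improve the upper bound from $\log_9N+O(1)$ to $(7/12+o(1))\log_9N$. Our colorings of $\cH_N$ are completely multiplicative and close to a Dirichlet character, and we show that the exponent $1/2$ cannot be lowered for such colorings.
\end{abstract}

\section{Introduction}

This paper is about the rate of growth in the Erd\H{o}s discrepancy problem. We bound the discrepancy in terms of the gaps between primes. If these gaps are as small as they are believed to be, then the bound is essentially the square root of the one given by the known examples, and Erd\H{o}s's conjecture on the rate of growth fails. The coloring is obtained by changing a known example at a sparse random set of primes. We begin with some definitions.

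The discrepancy $\disc(\cH)$ of a hypergraph $\cH=(V,E)$ is the minimum, over colorings $f:V\to\{\pm1\}$, of $\max_{e\in E}|\sum_{v\in e}f(v)|$. Let $\cH_N$ have vertex set $\{1,\ldots,N\}$ and edges $\{d,2d,\ldots,md\}$ for $md\le N$. Write $S_f(x):=\sum_{k\le x}f(k)$. If $f:\N\to\{\pm1\}$ is completely multiplicative, then its sum over such an edge is $f(d)S_f(m)$, and so
\[
\disc(\cH_N)\le\max_{x\le N}|S_f(x)|.
\]

Let $\chi$ be the nontrivial character modulo $3$. Let $f_0$ be the completely multiplicative function with $f_0(3)=-1$ and $f_0(p)=\chi(p)$ for all other primes, and write $S_0:=S_{f_0}$. Sorting integers by the power of $3$ dividing them gives
\begin{equation}\label{eq:digits}
S_0(x)=\sum_{j\ge0}(-1)^j\,\mathbf 1\big[\lfloor x/3^j\rfloor\equiv1 \!\!\pmod 3\big].
\end{equation}
Thus $\disc(\cH_N)\le\log_9N+1$. Examples of this type were studied by Borwein, Choi and Coons~\cite{BCC10} and by the Polymath5 project~\cite{Pol}. To our knowledge, this is asymptotically the best upper bound known.

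Say that the primes are \emph{$(H,g)$-dense up to $X$} if every interval $(x,x+H]\subseteq(0,X]$ contains at least $H/g$ primes from each of the classes $1$ and $2$ modulo $3$. We prove the following.

\begin{theorem}\label{thm:main}
Let $N$ be sufficiently large, let $H,g\ge1$, and suppose that the primes are $(H,g)$-dense up to $2N$. Then there is a completely multiplicative $f:\N\to\{\pm1\}$ such that
\[
\max_{x\le N}|S_f(x)|\le\log_9H+O\left(\sqrt{\log N\,\log g}+\sqrt{\log N}\,(\log\log N)^4\right),
\]
where the implied constant is absolute. Moreover, $\sum_{p:\,f(p)\ne f_0(p)}1/p\le1/\log N$.
\end{theorem}

\subsection{Background}

Erd\H{o}s~\cite{Erd57} asked whether $\disc(\cH_N)$ is unbounded, and Tao~\cite{Tao16} proved that it is. McNamara~\cite{McN21} made the proof quantitative, with a lower bound that is a small power of an iterated logarithm. Erd\H{o}s also predicted the rate of growth (see~\cite{Erd64} and the references in~\cite{Blo}).

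\begin{conjecture}[Erd\H{o}s]\label{conj:erdos}
For every $f:\N\to\{\pm1\}$,
\[
\max_{md\le N}\Big|\sum_{k\le m}f(kd)\Big|=\Omega(\log N).
\]
\end{conjecture}

Hypergraph discrepancy suggests a different answer. Beck and Fiala~\cite{BF81} conjectured that a hypergraph of maximum degree $t$ has discrepancy $O(\sqrt t)$. Potukuchi~\cite{Pot19} proved this for regular hypergraphs under a spectral condition, and Guo, Fang and Lu~\cite{GFL26} recently proved it in general (see also~\cite{KL26}). The edges of $\cH_N$ form one chain for each $d$, and an average vertex lies in about $\log N$ chains. So one might hope for discrepancy about $\sqrt{\log N}$. A heuristic of Kalai in~\cite{Pol} points to the same order. Sequences of unit \emph{vectors} do attain it, and Tao~\cite{Tao16} remarks that it is unclear whether $\pm1$ sequences can.

\subsection{Discrepancy and gaps between primes}

Let $G(N)$ be the least integer $G$ such that every interval $(x,x+G]\subseteq(0,2N]$ contains a prime from each reduced class modulo $3$. Cram\'er's model~\cite{Cra36} predicts that $G(N)=O(\log^2N)$. A much weaker estimate is enough to refute Conjecture~\ref{conj:erdos}.

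\begin{corollary}\label{cor:cond}
If $G(N)=N^{o(1)}$, then there is a sequence $f:\N\to\{\pm1\}$ with
\[
\max_{md\le N}\Big|\sum_{k\le m}f(kd)\Big|=o(\log N).
\]
If $G(N)=(\log N)^{O(1)}$, then the right side can be replaced by $O(\sqrt{\log N}(\log\log N)^4)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} with $H=g=G(N)$ gives these bounds for $\disc(\cH_N)$. Let $N_0=0$ and $N_i=2^{2^i}$ for $i\ge1$, and color $(N_{i-1},N_i]$ according to an optimal coloring of $\cH_{N_i}$. If $md\in(N_{i-1},N_i]$, then the sum is at most $2\sum_{j\le i}\disc(\cH_{N_j})$ in absolute value. Both statements follow, since $\log N_j$ grows geometrically and $N_i\le\max\{4,(md)^2\}$.
\end{proof}

The hypotheses of Corollary~\ref{cor:cond} are open, and we do not obtain $o(\log N)$ without them. On the other hand, Huxley's zero density estimates~\cite{Hux72,Hux75} give the prime number theorem for a fixed reduced residue class in all intervals $(x,x+H]$ with $H\ge x^{7/12+\epsilon}$. So for each $\epsilon>0$ and all large $N$, the primes are $(N^{7/12+\epsilon},3\log N)$-dense up to $2N$. This gives an unconditional improvement of the bound from~\eqref{eq:digits}.

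\begin{corollary}\label{cor:uncond}
We have $\disc(\cH_N)\le(7/12+o(1))\log_9N$.
\end{corollary}

Our last result shows that the exponent $1/2$ in Theorem~\ref{thm:main} is optimal for colorings of the kind it produces, however well the primes are distributed. It is proved in Appendix~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
If $f:\N\to\{\pm1\}$ is completely multiplicative and $\sum_{p:\,f(p)\ne f_0(p)}1/p\le1/\log N$, then $\max_{x\le N}|S_f(x)|=\Omega(\sqrt{\log N})$.
\end{theorem}

\subsection{The perturbative approach}

The usual bounds from partial coloring~\cite{LM15}, and the Beck--Fiala bound itself, hold for every restriction of a hypergraph to a subset of its vertices. Nikolov and Talwar~\cite{NT15} showed that some restriction of $\cH_N$ has discrepancy $N^{\Omega(1/\log\log N)}$. So no bound of that kind comes close even to $\log N$. We instead start from $f_0$ and change it as little as we can.

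Several ingredients are borrowed. As in~\cite{LM15,Pot19}, we monitor a random process and give extra protection to the constraints that misbehave. Feeding rounding errors back into later choices is the principle of noise shaping in quantization~\cite{DD03}. The analysis uses a self-normalized martingale inequality~\cite{dKL04,BT08,APS11} and Burkholder's good-$\lambda$ method~\cite{Bur73}.

\subsection{Proof sketch}

The terms of~\eqref{eq:digits} with small $j$ are few. The remaining terms add up to a function that rarely jumps. We would like to cancel each of its jumps by flipping the sign of a nearby prime. However, flipping $p$ also changes $f$ at $2p,3p,\ldots$, and these changes call for more flips. The danger is that the demand for flips grows until there are not enough primes.

We plan the flips fractionally and round the plan at random. The expected effect on the multiples is removed by M\"obius inversion. What is left is martingale noise, and we only cancel its averages over intervals on which it has accumulated to a threshold $\Theta$. About $\Theta^2$ random changes can then be corrected by about $\Theta$ flips.

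Suppose that the density of flips near $x$ is $\delta x^{1/u}$. The density of their multiples is larger by a factor $\sum_t t^{-1-1/u}\approx u$, so the process sustains itself if $\Theta$ is somewhat larger than $u$. Starting from density $\delta$ costs discrepancy about $\log(1/\delta)$, and we need $\delta N^{1/u}$ to stay below $1/H$. The total is about $\log H+(\log N)/u+u$, which is smallest for $u\approx\sqrt{\log N}$.

Most of the work goes into making this calculation hold at every $x$. The threshold is too small for a union bound, so there will be bursts of noise. We use shorter intervals inside a burst, and bound high moments of the density. The key estimate says that the bursts at $x/2,x/3,\ldots$, all of which feed into $x$, are nearly independent. The reason is that a single flip can affect $x/t$ only for those $t$ that divide one particular integer.

\section{Proof of Theorem~\ref{thm:main}}

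\subsection{Preliminaries and notation}

After rounding up, we may assume that $N$ is a power of two and that the primes are $(H,g)$-dense up to $N$. We write $a\lesssim b$ for $a=O(b)$, always with an absolute constant. For a random variable $\xi$, we write $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. Set
\[
n:=\log N,\qquad \Lambda:=\log n,\qquad u:=\left\lceil\sqrt{\frac{n}{\log g+\Lambda^8}}\,\right\rceil,\qquad \eta:=\frac1u.
\]
Let $Z$, $Z_1$, $w$ and $L$ be the least powers of two satisfying
\[
Z\ge n^{20u},\qquad Z_1\ge(ng)^{20u},\qquad w\ge2H,\qquad L\ge wZ_1^3N^{2\eta},
\]
and put
\begin{gather*}
w_1:=wZ_1,\qquad w_2:=wZ_1^2,\qquad X_0:=4Z^3L,\\
q:=\lceil\log Z\rceil+1,\qquad s:=\lceil6q\Lambda\rceil,\qquad\Theta:=s\Lambda^5.
\end{gather*}
Here $q$ is the moment that we will control, $\Theta$ is the threshold for the noise, and no prime up to $X_0$ will be flipped. Note that $u\le\sqrt n$, that $q\le s\le\Theta\le n$, and that $\sum_{t\le Z}1/t\le q$. Also,
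\[
\log X_0=\log H+O\big(u\log(ng)+n/u\big)\qquad\text{and}\qquad\Lambda\Theta\lesssim u\Lambda^8.
\]
We may assume that $\log g\le n$, since otherwise $f_0$ satisfies the theorem. By the choice of $u$, it then suffices to find $f$ with
\begin{equation}\label{eq:goal}
\max_{x\le N}|S_f(x)|\le\log_9X_0+O(\Lambda\Theta)\qquad\text{and}\qquad\sum_{p:\,f(p)\ne f_0(p)}\frac1p\le\frac1n.
\end{equation}
If $X_0\ge N$, then $f_0$ works. So assume that $X_0<N$.

A \emph{block} is an interval $(X,2X]$ with $X\in\{X_0,2X_0,4X_0,\ldots,N/2\}$. A \emph{dyadic interval} is an interval $I=(i\ell,(i+1)\ell]\subseteq(X_0,N]$, where $i$ is an integer and $\ell\in[w,L]$ is a power of two. We denote its length by $|I|$ and its right endpoint by $x_I$. Every dyadic interval lies in one block. A \emph{cell} is a dyadic interval of length $w$.

We need two probabilistic facts, both proved in Appendix~\ref{sec:mart}. In them, a finite filtration is given, and $\E_{j-1}$ denotes expectation conditional on the first $j-1$ steps.

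\begin{lemma}\label{lem:count}
Let $\xi_j$ be adapted $\{0,1\}$-valued variables. Put $h=\sum_j\xi_j$ and $v=\sum_j\E_{j-1}\xi_j$.
\begin{enumerate}
\item We have $\PP(h>2v+s)\le e^{-s}$.
\item If $\|v\|_q\le\epsilon$, where $\epsilon\ge1/N$, then $\PP(h+v\ge s)\le(4\epsilon)^q$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:vector}
Let $\gamma_j$ be adapted bounded random vectors in a Euclidean space, and put
\[
W=\sum_j(\gamma_j-\E_{j-1}\gamma_j),\qquad\Gamma=2\sum_j\left(\gamma_j\gamma_j^{\top}+\E_{j-1}[\gamma_j\gamma_j^{\top}]\right).
\]
Then for every fixed $\sigma>0$,
\[
\PP\left(\|\Gamma\|_{\rm op}\le\sigma^2\ \text{ and }\ |W|^2>2\tr\Gamma+4s\sigma^2\right)\le e^{-s}.
\]
\end{lemma}

We also need a standard estimate on divisors. Put $\alpha:=1/\Lambda$, so that $\sum_{t\ge1}t^{-1-\alpha}\lesssim\Lambda$.

\begin{claim}\label{claim:div}
For every integer $1\le b\le N$, we have $\sum_{t\mid b}t^{-1+\alpha}\lesssim\Lambda$.
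\end{claim}

\begin{proof}
The sum is at most $\prod_{p\mid b}(1-p^{-1+\alpha})^{-1}\lesssim\exp(\sum_{p\mid b}p^{-1+\alpha})$. For $p\le n$ we have $p^\alpha\le1+2\alpha\log p$. By Mertens' estimates, these primes contribute at most $\log\Lambda+O(1)$ to the exponent. At most $n$ larger primes divide $b$, and each contributes at most $e/n$.
\end{proof}

\subsection{The coloring process}

We start with $f=f_0$ and process the blocks from left to right. To \emph{flip} a prime $p$ means to change the sign of $f(p)$ while keeping $f$ completely multiplicative.

The process is driven by a \emph{correction} $c:(0,N]\to\mathbb R$, defined below. It vanishes on $(0,X_0]$, and its values on a block depend only on what happened in earlier blocks. The \emph{plan} is
\begin{equation}\label{eq:plan}
y(x):=\sum_{m\ge1}\frac{\mu(m)f_0(m)}{m}\,c(x/m),
\end{equation}
where $\mu$ is the M\"obius function. By M\"obius inversion,
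\begin{equation}\label{eq:inversion}
\sum_{t\ge1}\frac{f_0(t)}{t}\,y(x/t)=c(x).
\end{equation}

\paragraph{Rounding the plan.}
On reaching a block, we check that $\int_Q|y|\le1$ for all of its cells $Q$. If this fails, we \emph{halt} and make no more flips. The functions $c$ and $y$ are still defined on all blocks, by the same formulas. We let $\bar y$ equal $y$ on the blocks processed before halting, and $0$ elsewhere.

If the check succeeds, we do the following for each sign $\varepsilon\in\{\pm1\}$. Cut the measure $\frac12\max\{\varepsilon y,0\}\,dx$ on the block, from left to right, into pieces of mass $1$. The last piece may be lighter. Each piece gives one \emph{step} of the process:
\begin{enumerate}
\item Choose a cell $Q$ with probability equal to the mass that the piece gives to it. With the remaining probability, do nothing.
\item Flip a uniformly random prime $p$ with $\chi(p)=-\varepsilon$. Take it from the left half of $Q$ if the piece has odd index, and from the right half otherwise.
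\end{enumerate}

A cell meets at most two pieces of each sign, and these are consecutive. So each prime $p$ is available to at most one step, and flipping it changes $f(p)$ by $2\varepsilon$. Let $\lambda_p$ be the conditional probability, given the past, that this step flips $p$. Set $\lambda_p=0$ if there is no such step. For every cell $Q$,
\begin{equation}\label{eq:lambda}
\sum_{p\in Q}-2\chi(p)\lambda_p=\int_Q\bar y,\qquad\sum_{p\in Q}2\lambda_p=\int_Q|\bar y|,\qquad\max_{p\in Q}\lambda_p\le\frac{2g}{w}\int_Q|y|.
\end{equation}
The process has finitely many outcomes. We append empty steps so that the number of steps is fixed, and from now on $f$ denotes the final coloring.

\paragraph{The errors.}
The error at the primes themselves is
\[
R(x):=\sum_{p\le x}\big(f(p)-f_0(p)\big)-\int_0^x\bar y.
\]
Every full piece produces exactly one flip, in a cell that it meets. Hence $|R(x)-R(X)|\lesssim1$ for $x$ in the block $(X,2X]$. Let $3^{j_0}$ be the least power of $3$ exceeding $X_0$. Define $T=0$ on $(0,X_0]$, and on each block $(X,2X]$ define
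\[
T(x):=(-1)^{j_0}S_0(x/3^{j_0})+R(X).
\]
Then $T$ varies by $O(1)$ on each closed interval of length $L$. By~\eqref{eq:digits},
\begin{equation}\label{eq:T}
|S_0(x)+R(x)-T(x)|\le\log_9X_0+O(1).
\end{equation}

Let $\Delta_j$ be the change that step $j$ makes to the coloring on the \emph{composite} numbers up to $N$, viewed as a signed measure. The \emph{noise} and the \emph{bias} are the signed measures
\begin{gather*}
M:=\sum_jM_j,\quad\text{where }M_j:=\Delta_j-\E_{j-1}\Delta_j,\\
B:=\sum_j\E_{j-1}\Delta_j-\sum_{t\ge2}\frac{f_0(t)}{t}\,\bar y(x/t)\,dx.
\end{gather*}
A composite number in $(X,2X]$ has no prime factor above $X$. So the restrictions of $T$, $B$ and all the $M_j$ to a block are known before that block is processed. If we never halt, then~\eqref{eq:inversion} gives
\begin{equation}\label{eq:decomp}
S_f(x)=S_0(x)+R(x)+M\big((0,x]\big)+B\big((0,x]\big)+\int_0^xc.
\end{equation}

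\paragraph{Splitting intervals.}
Say that a step \emph{hits} a dyadic interval $I$ if it flips a prime $p$ with $tp\in I$ for some integer $t\ge2$. Since $p>L$, there is at most one such multiple. The \emph{load} of $I$ is
\[
\rho(I):=\#\{\text{steps that hit }I\}+v(I),\qquad\text{where}\quad v(I):=\sum_{t\ge2}\ \sum_{p:\,tp\in I}\lambda_p.
\]
Thus $v(I)$ is the sum of the conditional probabilities of a hit. A step adds at most $2$ to the load. The total variation of $M_j$ on $I$ is at most twice the load that step $j$ adds.

A dyadic interval $I$ with $|I|\ge w_2$ becomes \emph{split} at the first step $j$ such that $|\sum_{i\le j}M_i(J)|>\Theta$ for some interval $J\subseteq I$. All dyadic intervals containing $I$ are split by then as well. At any time, the maximal unsplit dyadic intervals partition $(X_0,N]$, and we call them \emph{leaves}. A leaf of length $w_2/2$ is \emph{dead}. Let $a(x)$ be the reciprocal of the length of the final leaf containing $x$, with $a(x)=0$ for $x\le X_0$.

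\paragraph{The correction.}
We take $c=c_1+c_2+c_3+c_4$. The main term cancels the average of each noise increment on the current leaves. Let $I_j(x)$ be the leaf containing $x$ just \emph{before} step $j$, and define
\begin{equation}\label{eq:c1}
c_1(x):=-\sum_{j:\ I_j(x)\text{ is not dead}}\frac{M_j(I_j(x))}{|I_j(x)|}.
\end{equation}

For a split interval $I$, let $M^I$ be the noise accumulated up to and including the step that splits it. Then $|M^I(J)|\le\Theta+4$ for all intervals $J\subseteq I$. Let $\phi_I$ vanish outside $I$ and equal $M^I(I')/|I'|-M^I(I)/|I|$ on each half $I'$ of $I$. We have $\int\phi_I=0$ and $|\phi_I|\le2(\Theta+4)/|I|$. If the final leaf $J$ containing $x$ is not dead, then summation by parts gives
\begin{equation}\label{eq:parts}
c_1(x)=-\frac{M(J)}{|J|}+\sum_{I\text{ split}}\phi_I(x).
\end{equation}
If $J$ is dead, the same formula holds with $M$ stopped when $J$ became a leaf. In either case,
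\begin{equation}\label{eq:c1crude}
|c_1(x)|\le4\Theta\,a(x).
\end{equation}
The same bound holds for the sum~\eqref{eq:c1} truncated at any step, with the leaf at that time in place of the final one.

Call a split interval $I$ \emph{stale} if it contains a split interval of length at most $|I|/n^{10}$. The other three terms are
\begin{align*}
c_2&:=-\sum_{I\text{ stale}}\phi_I,\\
c_3&:=-B(I)/w_2&&\text{on each dyadic interval $I$ of length $w_2$},\\
c_4&:=-\big(T(x_I)-T(x_I-L)\big)/L&&\text{on each dyadic interval $I$ of length $L$}.
\end{align*}
All four are known on a block before it is processed, so the process is well defined.

\begin{claim}\label{claim:success}
Suppose that the process does not halt, that no leaf dies, and that $B$ has total variation at most $1$ on every dyadic interval of length $w_2$. Then $|S_f(x)|\le\log_9X_0+O(\Lambda\Theta)$ for all $x\le N$.
\end{claim}

\begin{proof}
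Both $T(x)+\int_0^xc_4$ and $B((0,x])+\int_0^xc_3$ are $O(1)$. Next, apply~\eqref{eq:parts} to $M((0,x])+\int_0^x(c_1+c_2)$. The final leaf containing $x$ contributes at most $2\Theta$. Each split interval that contains $x$ and is not stale contributes at most $\Theta+4$, and there are $O(\Lambda)$ such intervals. Nothing else contributes. Now use~\eqref{eq:T} and~\eqref{eq:decomp}.
\end{proof}

\subsubsection{A technical remark}

It would be simpler to cancel the average of $M$ on the final leaves. But those leaves depend on the noise, and we could not exploit the cancellation in~\eqref{eq:plan}. Using the leaves from before each step makes $c_1$ a martingale. The price is the functions $\phi_I$, too many of which may overlap in a deep burst. The term $c_2$ removes the stale ones, which are so flat that no cancellation is needed for them.

\subsection{Bounding the density of flips}

Define
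\[
A:=\max\left\{\frac{n^5}{L},\ \max_{|I|\ge w_1}\frac{\|v(I)\|_q}{|I|\,x_I^{\eta}}\right\},
\]
where $I$ ranges over dyadic intervals. This is a finite number. We will show that the second term is $o(A)$, so that $A=n^5/L$. By Lemma~\ref{lem:count}, if $x\in I$ and $|I|\ge w_1$, then
\begin{equation}\label{eq:split}
\PP(I\text{ is ever split})\le\PP(\rho(I)\ge s)\le\left(8Ax^\eta|I|\right)^q.
\end{equation}
We start with estimates that use only the triangle inequality and lose powers of $n$.

\begin{lemma}\label{lem:crude}
For all $x\le N$,
\[
\|c_1(x)\|_q\lesssim n^2Ax^\eta,\qquad\|(c_2+c_3+c_4)(x)\|_q\lesssim n^{-5}Ax^\eta,\qquad\|y(x)\|_q\lesssim n^3Ax^\eta.
\]
Moreover, for every dyadic interval $I$, the terms with $t>Z_1$ in $v(I)$ have a sum of $q$-norm $O(n^{-16}Ax_I^\eta|I|)$.
\end{lemma}

\begin{proof}
There are $O(n)$ dyadic intervals containing $x$, and $a(x)$ is at most $1/L$ plus the sum of $2/|I|$ over those that are split. So~\eqref{eq:split} gives $\|a(x)\|_q\lesssim nAx^\eta$, and~\eqref{eq:c1crude} gives the bound on $c_1$.

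Let $k=\lceil10\log_2n\rceil$. If $I\ni x$ is stale, then one of its $2^k$ dyadic subintervals of length $2^{-k}|I|$ is split. Since $2^{k/q}\le2$, it follows from~\eqref{eq:split} that $\PP(I\text{ is stale})^{1/q}\lesssim n^{-10}Ax^\eta|I|$. Therefore $\|c_2(x)\|_q\lesssim n^{-8}Ax^\eta$. Also, $|c_4|\lesssim1/L\le n^{-5}A$.

To treat $c_3$, let $K:=\sup_x\|y(x)\|_q/x^\eta$, which is finite. A dyadic interval $I$ contains $tp$ for $O(n|I|)$ pairs $(t,p)$. By the last part of~\eqref{eq:lambda}, and since $\sum_{t>Z_1}t^{-1-\eta}\le uZ_1^{-\eta}$,
\begin{equation}\label{eq:far}
\bigg\|\sum_{t>Z_1}\Big(\sum_{p\in I/t}\lambda_p+\int_{I/t}|y|\Big)\bigg\|_q\lesssim(ng+u)Z_1^{-\eta}Kx_I^\eta|I|\lesssim n^{-19}Kx_I^\eta|I|.
\end{equation}
Up to a factor $2$, this bounds the contribution to $B(I)$ of all multipliers $t>Z_1$.

If $t\le Z_1$, then $t$ has no prime factor above $X_0$. So flipping $p$ changes $f(tp)$ by exactly $-2\chi(p)f_0(t)$, and $t$ contributes
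\[
f_0(t)\Big(\sum_{p\in I/t}-2\chi(p)\lambda_p-\int_{I/t}\bar y\Big)
\]
to $B(I)$. By~\eqref{eq:lambda}, every cell contained in $I/t$ cancels. At most two cells remain, so this contribution has $q$-norm $O(wKx_I^\eta)$. Summing over $t\le Z_1$ and dividing by $w_2=wZ_1^2$, we conclude that $\|c_3(x)\|_q\lesssim n^{-19}Kx^\eta$.

Finally, \eqref{eq:plan} and $\sum_mm^{-1-\eta}\le2u$ give $K\lesssim u(n^2A+n^{-19}K)$. Hence $K\lesssim n^3A$, and all the claims follow.
\end{proof}

The main contribution to the density of hits near $x$ is
\[
Y_0(x):=\sum_{2\le t\le Z}\frac1t\,\bigg|\sum_{m\le Z}\frac{\mu(m)f_0(m)}{m}\,c_1\Big(\frac{x}{tm}\Big)\bigg|.
\]
The next lemma contains all the cancellation in the argument.

\begin{lemma}\label{lem:key}
For all $1\le x\le2N$, we have $\|Y_0(x)\|_q\lesssim Ax^\eta/\Lambda$.
\end{lemma}

\begin{proof}
Fix $x$, and write $Y_0=Y_0(x)$ and $A_x=Ax^\eta$. The \emph{sources} are the points $x/r>X_0$ with $r$ an integer in $[2,Z^3]$. In all sums below, points that are not sources are omitted.

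Suppose that flipping $p$ hits a dyadic interval containing the source $x/r$. Then $|kp-x/r|\le L$ for some positive integer $k$, and so $|kr-x/p|\le Z^3L/X_0<1/2$. This proves that
\begin{equation}\label{eq:divides}
r\text{ divides }b(p),\text{ the integer nearest to }x/p,\text{ and }1\le b(p)\le N.
\end{equation}

Let $\cI$ consist of the dyadic intervals $I$ with $|I|\ge w_1$ that lie in some dyadic interval of length at most $n^5|I|$ containing a source. Then $|\cI|\le Z^4\le e^{4q}$, and $x_I\le x$ for all $I\in\cI$. Hence
\[
V:=\max_{I\in\cI}\frac{v(I)}{|I|}\qquad\text{satisfies}\qquad\|V\|_q\le e^4A_x.
\]
We will show that there is an absolute constant $C\ge1$ such that, for all $z\ge A_x$,
\begin{equation}\label{eq:goodlambda}
\PP\left(Y_0>Cz/\Lambda\ \text{ and }\ V\le z\right)\le(A_x/z)^q.
\end{equation}

Fix $z$. Let $\ell_0\in(s/(2z),s/z]$ and $\ell_1\in(n^5/(2z),n^5/z]$ be integer powers of two. Since $z\ge n^5/L$, we have $\ell_1\le L$. As long as all leaves containing sources have length at least $\ell_1$, the steps made so far contribute at most
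\begin{equation}\label{eq:early}
q^2\cdot4\Theta/\ell_1\le z/n
\end{equation}
to $Y_0$, by~\eqref{eq:c1crude}. In particular, if $\ell_1<w_2$, then always $Y_0\le z/n$. So assume that $\ell_1\ge w_2$. Then $\ell_0\ge\ell_1/n^5\ge w_1$.

\medskip
\noindent\textbf{Restarting the process.}
Let $\tau$ be the first step after which some dyadic interval of length $\ell_1$ containing a source has load at least $s$. Set $\tau=\infty$ if there is no such step. By~\eqref{eq:split},
\begin{equation}\label{eq:tau}
\PP(\tau<\infty)\le Z^3(8n^5A_x/z)^q.
\end{equation}
Up to and including step $\tau$, these intervals have load at most $s+2$, so they are unsplit and~\eqref{eq:early} applies. We may therefore assume that $\tau<\infty$, condition on the first $\tau$ steps, and consider only the later ones.

Below we exclude at most $2Z^4$ events, each of conditional probability at most $e^{-s}$. All estimates are asserted outside these events and on the event $V\le z$.

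Let $\rho'(I)$ be the load added to $I$ after step $\tau$. Applying the first part of Lemma~\ref{lem:count} to each $I\in\cI$ gives
\begin{equation}\label{eq:load}
\rho'(I)\le3z|I|+s\le5z|I|\qquad\text{for all $I\in\cI$ with }|I|\ge\ell_0.
\end{equation}
Thus a dyadic interval of length $\ell_0$ containing a source has total load $O(s)$, and is never split. So every leaf containing a source has length at least $\ell_0$.

\medskip
\noindent\textbf{Few sources lie in short leaves.}
We claim that for all $1\le r\le Z^2$,
\begin{equation}\label{eq:leaves}
\sum_{t\le Z}\frac1t\,a\Big(\frac{x}{rt}\Big)\lesssim a_0,\qquad\text{where}\quad a_0:=\frac{\Lambda^4sz}{\Theta^2}.
\end{equation}
Fix $r$ and one of the $O(\Lambda)$ powers of two $\ell\in[\ell_0,\ell_1]$. For $t\le Z$, let $I_t$ be the dyadic interval of length $\ell$ containing the source $x/(rt)$. Let $M^{(t)}$ be the sum of the $M_j$ over the steps $j>\tau$ before which $I_t$ is still unsplit. Consider the vector
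\[
W:=\left(t^{-1/2}M^{(t)}(J)\right)_{t,J},
\]
where $J$ ranges over the dyadic subintervals of $I_t$ of length at least $\ell_0$. All these intervals belong to $\cI$.

The vector $W$ has the form required by Lemma~\ref{lem:vector}. The $(t,J)$ coordinate of $\gamma_j$ has absolute value at most $2t^{-1/2}$, and it vanishes unless step $j$ hits $J$. For each $t$, a step hits $O(\Lambda)$ of the intervals $J$. So~\eqref{eq:load} gives
\[
\tr\Gamma\lesssim\Lambda\sum_{t\le Z}\frac{\rho'(I_t)}{t}\lesssim\Lambda qz\ell.
\]
Furthermore, $|\gamma_j|^2\lesssim\Lambda^2$ by~\eqref{eq:divides} and Claim~\ref{claim:div}. By Cauchy--Schwarz, every vector $\theta$ satisfies
\[
\langle\theta,\gamma_j\rangle^2\lesssim\Lambda^2\sum_{t,J}\theta_{t,J}^2\,\mathbf 1[\text{step $j$ hits }J].
\]
This holds for every possible outcome of the step, so it also holds after taking conditional expectations. Summing over $j$ and using~\eqref{eq:load}, we get $\|\Gamma\|_{\rm op}\lesssim\Lambda^2z\ell$. After excluding one event, Lemma~\ref{lem:vector} gives $|W|^2\lesssim\Lambda^2sz\ell$.

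Now suppose that $I_t$ is eventually split. The first $\tau$ steps contribute only $O(s)$ to its noise, so $M^{(t)}$ has absolute value at least $\Theta-O(s)$ on some subinterval of $I_t$. That subinterval is a disjoint union of $O(\Lambda)$ of the intervals $J$ and at most two end pieces. Each end piece lies in a dyadic interval of length $\ell_0$, so it contributes $O(s)$ by~\eqref{eq:load}. It follows that $\sum_JM^{(t)}(J)^2\gtrsim\Theta^2/\Lambda$. Therefore
\[
\frac1\ell\sum_{t:\ I_t\text{ is split}}\frac1t\lesssim\frac{\Lambda|W|^2}{\ell\,\Theta^2}\lesssim\frac{\Lambda^3sz}{\Theta^2}.
\]
We sum this over $\ell$. Leaves of length at least $\ell_1$ contribute at most $q/\ell_1\le a_0$ to~\eqref{eq:leaves}, so the claim follows. In particular, taking the term $t=1$ shows that $a(x/r)\lesssim a_0$ for $2\le r\le Z^2$.

\medskip
\noindent\textbf{Cancellation in the plan.}
Let $c_1'$ be the part of~\eqref{eq:c1} with $j>\tau$. For $2\le t\le Z$, put
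\[
y_t:=\sum_{m\le Z}\frac{\mu(m)f_0(m)}{m}\,c_1'\Big(\frac{x}{tm}\Big),\qquad\kappa_t:=\frac{1}{t\,(q^{-1}+t^{-\alpha})}.
\]
These weights satisfy
\[
\kappa_t\le q/t,\qquad\kappa_t\le t^{-1+\alpha},\qquad\sum_{t\le Z}\frac{1}{t^2\kappa_t}\lesssim\Lambda.
\]
We apply Lemma~\ref{lem:vector} again, now to $W:=(\sqrt{\kappa_t}\,y_t)_t$. This is allowed because the leaves in~\eqref{eq:c1} are determined before each step. The vector $\gamma_j$ is the contribution of step $j$ to $W$, with $\Delta_j$ in place of $M_j$.

Let $\zeta_{j,r}$ equal $1/|I_j(x/r)|$ if step $j$ hits the leaf $I_j(x/r)$, and $0$ otherwise. Grouping the steps by this leaf and using~\eqref{eq:load},
\begin{equation}\label{eq:zeta}
\sum_{j>\tau}\left(\zeta_{j,r}^2+\E_{j-1}\zeta_{j,r}^2\right)\le\sum_{\substack{I\ni x/r\\|I|\ge1/a(x/r)}}\frac{\rho'(I)}{|I|^2}\lesssim z\,a(x/r).
\end{equation}
If step $j$ flips $p$, then $\zeta_{j,tm}=0$ unless $tm\mid b(p)$, by~\eqref{eq:divides}. So Cauchy--Schwarz and Claim~\ref{claim:div} give
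\[
\gamma_{j,t}^2\lesssim\kappa_t\Big(\sum_{m\le Z}\frac{\zeta_{j,tm}}{m}\Big)^2\lesssim\Lambda\kappa_t\sum_{m\le Z}m^{-1-\alpha}\zeta_{j,tm}^2.
\]
Using $\kappa_t\le q/t$ together with~\eqref{eq:zeta} and~\eqref{eq:leaves}, we obtain
\[
\tr\Gamma\lesssim\Lambda qz\sum_{m\le Z}m^{-1-\alpha}\sum_{2\le t\le Z}\frac1t\,a\Big(\frac{x}{tm}\Big)\lesssim\Lambda^2qza_0.
\]
For the operator norm, we use $\kappa_t\le t^{-1+\alpha}$ and Claim~\ref{claim:div} once more:
\[
\langle\theta,\gamma_j\rangle^2\le\Big(\sum_{t\mid b(p)}\kappa_t\Big)\sum_t\frac{\theta_t^2\gamma_{j,t}^2}{\kappa_t}\lesssim\Lambda^2\sum_t\theta_t^2\sum_{m\le Z}m^{-1-\alpha}\zeta_{j,tm}^2.
\]
Since $a(x/(tm))\lesssim a_0$, this and~\eqref{eq:zeta} give $\|\Gamma\|_{\rm op}\lesssim\Lambda^3za_0$. After excluding one more event, $|W|^2\lesssim\Lambda^3sza_0$. By~\eqref{eq:early} and Cauchy--Schwarz,
\[
Y_0\le\frac zn+\sum_t\frac{|y_t|}{t}\lesssim\frac zn+\sqrt\Lambda\,|W|\lesssim\frac zn+\frac{\Lambda^4sz}{\Theta}\lesssim\frac z\Lambda.
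\]

\medskip
\noindent\textbf{Integrating the tail.}
By~\eqref{eq:tau}, the probability in~\eqref{eq:goodlambda} is at most
\[
Z^3(8n^5A_x/z)^q\cdot2Z^4e^{-s}\le(A_x/z)^q,
\]
because $Z\le e^q$ and $e^{-s}\le n^{-6q}$. This proves~\eqref{eq:goodlambda}. If $z\ge n^5$, then $\ell_1<w_2$ and the probability is zero. Since $n^5/A_x\le N$, integrating against $qz^{q-1}dz$ gives
\[
\E(\Lambda Y_0/C)^q\le A_x^q+\E V^q+qnA_x^q\le(1+e^{4q}+qn)A_x^q.
\]
Taking $q$-th roots completes the proof.
\end{proof}

\subsection{Finishing the coloring using Lemma~\ref{lem:key}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le x\le2N$, let $Y(x):=\sum_{t\ge2}|y(x/t)|/t$. Substitute~\eqref{eq:plan}. The terms not included in $Y_0(x)$ either involve $c_2+c_3+c_4$ or have $\max\{t,m\}>Z$. So Lemmas~\ref{lem:crude} and~\ref{lem:key} give
\begin{equation}\label{eq:Y}
\|Y(x)\|_q\lesssim\left(\frac1\Lambda+u^2n^{-5}+u^2n^2Z^{-\eta}\right)Ax^\eta\lesssim\frac{Ax^\eta}{\Lambda}.
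\end{equation}

Let $I$ be a dyadic interval with $|I|\ge w_1$, and let $I^+$ be the concentric interval of three times its length. For $2\le t\le Z_1$, every cell that meets $I/t$ lies in $I^+/t$. By~\eqref{eq:lambda}, these values of $t$ contribute at most $\int_{I^+}Y$ to $v(I)$. Lemma~\ref{lem:crude} covers the larger values. Hence
\[
\|v(I)\|_q\lesssim\frac{A}{\Lambda}\,x_I^\eta|I|.
\]
For large $N$, this shows that the second term in the definition of $A$ is at most $A/2$. Therefore $A=n^5/L$, and the choice of $L$ gives
\begin{equation}\label{eq:small}
AN^\eta w_2\le n^{-15}N^{-\eta}.
\end{equation}

We now check the hypotheses of Claim~\ref{claim:success}. Note that $\eta q\ge2$.
\begin{enumerate}
\item For each cell $Q$, Lemma~\ref{lem:crude} and~\eqref{eq:small} give $\|\int_Q|y|\,\|_q\le N^{-\eta}$. So $Q$ causes a halt with probability at most $N^{-2}$.
\item By~\eqref{eq:split} and~\eqref{eq:small}, each dyadic interval of length $w_2$ is split with probability at most $N^{-2}$.
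\item The total variation of $B$ on a dyadic interval $I$ of length $w_2$ is at most $2v(I)+\int_IY$. By~\eqref{eq:Y} and~\eqref{eq:small}, this has $q$-norm at most $N^{-\eta}$. So it exceeds $1$ with probability at most $N^{-2}$.
\end{enumerate}
By a union bound, Claim~\ref{claim:success} applies with probability at least $1-3/N$. Finally,
\[
\E\sum_{p\text{ flipped}}\frac1p=\E\sum_p\frac{\lambda_p}{p}\le\int_{X_0}^N\frac{\E|y(x)|}{x}\,dx\lesssim n^4AN^\eta\le n^{-11}.
\]
By Markov's inequality, both parts of~\eqref{eq:goal} hold with probability $1-o(1)$.
\end{proof}

\section{Conclusion}

We have shown that Conjecture~\ref{conj:erdos} is incompatible with the expected distribution of primes in short intervals. If it is true, then $G(N)\ge N^c$ infinitely often, for some $c>0$. The primes enter our proof only as places where the coloring can be changed without affecting any smaller number. An unconditional bound of $o(\log N)$ by this method would require a substitute for them in \emph{every} interval of length $N^{o(1)}$. Results about almost all intervals do not seem to be enough, since $S_0$ oscillates by $\Omega(\log\ell)$ on every interval of length $\ell$.

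The function in Theorem~\ref{thm:main} depends on $N$, and the infinite sequence in Corollary~\ref{cor:cond} need not be multiplicative. We do not know whether a single completely multiplicative $\pm1$ function can have partial sums $o(\log x)$. Nor do we have a lower bound for general colorings that is comparable to Theorem~\ref{thm:lower}. For multiplicative colorings of a finite range, we expect that the exponent found here is the truth.

\begin{conjecture}
The minimum of $\max_{x\le N}|S_f(x)|$ over all completely multiplicative $f:\N\to\{\pm1\}$ is $(\log N)^{1/2+o(1)}$.
\end{conjecture}

\appendix

\section{Appendix}

\subsection{Two martingale inequalities}\label{sec:mart}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Since $\E_{j-1}e^{\xi_j}\le\exp(2\E_{j-1}\xi_j)$, we have $\E e^{h-2v}\le1$. Markov's inequality gives the first part.

For the second part, we may assume that $\epsilon\le1$. Let $\pi_k=\PP(h\ge k)$. By H\"older's inequality,
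\[
\pi_{k+1}=\E\sum_j\mathbf 1\Big[\sum_{i<j}\xi_i=k\Big]\,\E_{j-1}\xi_j\le\E\big[v\,\mathbf 1[h\ge k]\big]\le\epsilon\,\pi_k^{1-1/q}.
\]
By induction, $\pi_k^{1/q}/\epsilon\le(1/\epsilon)^{(1-1/q)^k}$. For $k\ge q\Lambda$, the right side is at most $N^{1/n}=e$. Hence
\[
\PP(h+v\ge s)\le\PP(v\ge1)+\pi_{s-1}\le\epsilon^q+(e\epsilon)^q\le(4\epsilon)^q.\qedhere
\]
\end{proof}

The next proof combines a supermartingale from~\cite{BT08} with the method of mixtures~\cite{dKL04,APS11}.

\begin{proof}[Proof of Lemma~\ref{lem:vector}]
For real $\xi$ we have $e^{\xi-\xi^2/2}\le1+\xi+\xi^2/2$. So every centered random variable $\xi$ satisfies $\E\exp(\xi-\xi^2/2-\E\xi^2/2)\le1$. Apply this conditionally to $\xi_j=\langle\theta,\gamma_j-\E_{j-1}\gamma_j\rangle$, and note that
\[
\xi_j^2+\E_{j-1}\xi_j^2\le2\langle\theta,\gamma_j\rangle^2+2\E_{j-1}\langle\theta,\gamma_j\rangle^2.
\]
We get $\E\exp(\langle\theta,W\rangle-\theta^\top\Gamma\theta/2)\le1$ for every $\theta$. Averaging over a centered Gaussian $\theta$ with covariance $\sigma^{-2}\mathrm{Id}$ gives
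\[
\E\left[\det(\mathrm{Id}+\sigma^{-2}\Gamma)^{-1/2}\exp\left(\tfrac12W^\top(\Gamma+\sigma^2\mathrm{Id})^{-1}W\right)\right]\le1.
\]
The determinant is at most $\exp(\sigma^{-2}\tr\Gamma)$. So with probability at least $1-e^{-s}$,
\[
W^\top(\Gamma+\sigma^2\mathrm{Id})^{-1}W\le\sigma^{-2}\tr\Gamma+2s.
\]
If $\|\Gamma\|_{\rm op}\le\sigma^2$, the left side is at least $|W|^2/(2\sigma^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $N$ be large, $n=\log N$ and $k=\lfloor\sqrt n\rfloor$. Let $P=\exp(\delta\sqrt n)$, where $\delta>0$ is a small absolute constant. Let $F$ be the set of primes at which $f\ne f_0$. By hypothesis, every prime in $F$ is at least $n$. We will use the fact that $f_0(x+i)=f_0(i)$ whenever $3^j\mid x$ and $1\le i<3^j$. In each of two cases, we find an interval in $[1,N]$ on which $f$ sums to $\Omega(\sqrt n)$.

\medskip
\noindent\textbf{If fewer than $k$ primes of $F$ are at most $P$:}
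Write $f(m)=f_0(m)\sum_{d\mid m}\psi(d)$. Here $\psi$ is multiplicative, with $\psi(p^i)=2(-1)^i$ for $p\in F$ and $\psi(p^i)=0$ for $p\notin F$, for all $i\ge1$. Then
\[
\sum_{d\le P}|\psi(d)|\le\sqrt P\prod_{p\in F,\ p\le P}\big(1+O(p^{-1/2})\big)\lesssim\sqrt P,\qquad\sum_{d\le P}\frac{\psi(d)}{d}=1+O(1/n).
\]
Let $3^j$ be the largest power of $3$ not exceeding $P^{1/10}$. By~\eqref{eq:digits}, there is an integer $\ell<3^j$ with $S_0(\ell)\ge j/2$.

Let $x$ be uniform among the first $\lfloor P/3^j\rfloor$ nonnegative multiples of $3^j$. An integer $d$ coprime to $3$ divides $x+i$ with probability $1/d+O(P^{-9/10})$. Therefore
\[
\E\big[S_f(x+\ell)-S_f(x)\big]=\big(1+O(1/n)\big)S_0(\ell)+O\big(\ell P^{-2/5}\big)=\Omega(\sqrt n).
\]

\medskip
\noindent\textbf{If $F$ contains distinct primes $p_1,\ldots,p_k\le P$:}
Choose $j$ with $3k<3^j\le9k$, and put $D=3^jp_1^2\cdots p_k^2\le N^{3\delta}$. Let $x$ be uniform among the integers in $[0,N-3k]$ that satisfy
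\[
x\equiv0\pmod{3^j}\qquad\text{and}\qquad x+3r-1\equiv p_r\pmod{p_r^2}\quad\text{for }1\le r\le k.
\]
There are at least $N/(2D)$ such integers. Since $p_r>3k$, the prime $p_r$ divides exactly one of $x+1,\ldots,x+3k$.

Call $i\in\{1,\ldots,3k\}$ \emph{spoiled} if $x+i$ has a prime factor in $F\setminus\{p_1,\ldots,p_k\}$. If $i$ is not spoiled, then $f(x+i)=f_0(i)+2$ when $i\equiv2\pmod3$, and $f(x+i)=f_0(i)$ otherwise.

Fix $i$. A prime $p\le N/D$ not dividing $D$ divides $x+i$ with probability at most $3/p$. So such primes spoil $i$ with probability $O(1/n)$.

For the larger primes, let $d=\gcd(x+i,D)$. This does not depend on $x$, and $(x+i)/d$ lies in a fixed reduced class modulo $D'=D/d$. If $x+i$ has a prime factor $p>N/D$, then $x+i=dtp$ with $t<D$, and $t$ determines the class of $p$ modulo $D'$. The Brun--Titchmarsh inequality~\cite{MV73} states that for $X>D'$, a reduced class modulo $D'$ contains at most $2X/(\varphi(D')\log(X/D'))$ primes up to $X$. Here $\varphi(D')\ge D'/2$, and $X=N/(dt)$ satisfies $X/D'\ge\sqrt N$. So each $t$ accounts for $O(N/(tDn))$ values of $x$. Summing over $t<D$, we find that $i$ is spoiled with total probability $O(\delta)$.

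Since $|S_0(3k)|\lesssim\log k$, for small enough $\delta$ we get
\[
\E\big[S_f(x+3k)-S_f(x)\big]\ge S_0(3k)+2k-O(\delta k)\ge k.
\]
This completes the proof.\qed

\end{document}
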